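# A short proof of Kadiri's zero-free region for Dedekind zeta functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove Kadiri's explicit zero-free region for $\zeta_K(s)$ by inserting one test function, $\cos^{16}(\gamma x/2)/\cosh bx$, into the explicit formula. A single inequality handles large ordinates, small ordinates and real zeros, and every constant can be checked by hand. The proof improves Kadiri's constants and does not need the discriminant to be large.

## 1. Introduction

Let $K$ be a number field of degree $n=r_1+2r_2$, and let $d$ be the absolute value of its discriminant. Write $s=\sigma+it$ and $\log^+y=\log\max(1,y)$. The nontrivial zeros of $\zeta_K$ lie in $0<\sigma<1$ and are invariant under $s\mapsto\bar s$ and $s\mapsto1-s$. Zeros are always counted with multiplicity.

The classical zero-free region for $\zeta_K$ has an unspecified constant (see [LMO]). Kadiri made it explicit.

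**Theorem A** ([K, Theorem 1.1]). *If $d$ is sufficiently large, then $\zeta_K$ has no zero in the region*
$$\sigma\ge1-\frac1{12.55\log d+9.69\,n\log|t|+3.03\,n+58.63},\qquad |t|\ge1,$$
*and at most one zero in the region*
$$\sigma\ge1-\frac1{12.74\log d},\qquad |t|\le1.$$
*This zero, if it exists, is real and simple.*

### Previous work

Kadiri's proof uses Stechkin's differencing lemma [S], numerical bounds for the digamma function, and three computer-optimised trigonometric polynomials. It splits into five cases according to the ordinate of the zero.

Lee [L] improved the constants to $(12.2411,\ 9.5347,\ 0.05017,\ 2.2692)$ and $12.43436$. Das, Gaba, Lee, Savalia and Wong [DGLSW] obtained $(12.21124,\ 9.54177,\ -11.59548,\ 4.57803)$ for $n\ge3$. For $|t|\le1$ they removed the condition on $d$, with constants between $11.5191$ and $19.553$ depending on $n$. Both papers keep Kadiri's five cases and use numerically optimised polynomials of degree up to $16$ and $46$ respectively.

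Recent preprints, building on [OAI], give zero-free half-planes for every $\zeta_K$: $\sigma>31/32$ (Cureton and Thorner [CT]) and $\sigma>0.8749$ (Liu [Liu]). These statements are far stronger than Theorem A, but their proofs are much longer and rest on metaplectic theta functions and large sieve inequalities. We use none of the results mentioned so far.

### The result

**Theorem 1.** *Let $K$ be any number field. With at most one exception, which is real and simple, every zero $\beta+i\gamma$ of $\zeta_K$ with $\beta\ge5/6$ satisfies*
$$\frac1{1-\beta}<11.46\log d+9.21\,n\log^+|\gamma|-10.5\,n.\tag{1}$$

**Theorem 1 implies Theorem A for every $d\ge2$, that is, for every $K\ne\mathbb Q$.** Indeed, each denominator in Theorem A then exceeds both $6$ and the right side of (1). A zero in either region therefore has $\beta\ge5/6$ and violates (1). So it is the exceptional zero, and being real it cannot lie in the first region.

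In the same way, Theorem 1 contains both regions of [L] and the region of [DGLSW] for $|t|\le1$ quoted above.

### What is new

The main contribution is the proof, which takes up Sections 2 and 3. Its only input about $\zeta_K$ is the classical explicit formula, which we also derive in the appendix. There are three simplifications.

1. **One inequality replaces the five cases.** Earlier proofs estimate the zero terms and the pole terms in several ranges of $\gamma\log d$. We show that, for every $\gamma$, a pair of zeros near the line $\sigma=1$ contributes at least $4/3$ times as much as the pole at $s=1$.
2. **Stechkin's lemma and the digamma estimates disappear.** The transform of $1/\cosh bx$ is a secant, whose real part is visibly positive in the critical strip. The gamma factors are bounded by one Frullani integral.
3. **No numerical optimisation is needed.** The trigonometric polynomial is $\cos^{16}(\theta/2)$, whose coefficients are binomial.

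The use of a nonnegative trigonometric polynomial goes back to de la Vallée Poussin. Dividing a test function by a hyperbolic cosine to get positivity across the strip is the device of Odlyzko and Poitou for discriminant bounds [O, P]. For the Riemann zeta function, Bellotti, Trudgian and Yang [BTY] identified an equivalent weight as the ideal form of Stechkin's trick, and worked with a polynomial approximation to it. Keeping both a zero and its conjugate already occurs in Kadiri's Cases 3 and 4.

## 2. The test function

Fix $0<a\le\frac12$ and $\gamma\in\mathbb R$, and put $b=\frac12+a$. Define
$$F(x)=\frac{\cos^{16}(\gamma x/2)}{\cosh bx},\qquad \Phi(s)=\int_{-\infty}^{\infty}F(x)e^{(s-1/2)x}\,dx\qquad(-a<\sigma<1+a).$$
The function $F$ is even and nonnegative, with $F(0)=1$. In particular $\Phi(1-s)=\Phi(s)$. We shall bound
$$S=\sum_\rho\Phi(\rho)-2\Phi(1)=\sum_\rho\operatorname{Re}\Phi(\rho)-2\Phi(1)$$
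from above and from below. Here $\rho$ runs over the nontrivial zeros of $\zeta_K$. Weil's explicit formula ([W, P, O]; see the appendix) states that
$$\begin{aligned}S={}&\log\frac d{(2\pi)^n}+n\int_0^\infty\Big(\frac{e^{-x}}x-\frac{F(x)}{2\sinh(x/2)}\Big)dx\\&-r_1\int_0^\infty\frac{F(x)}{2\cosh(x/2)}\,dx-2\sum_{\mathfrak p}\sum_{m\ge1}\frac{\log N\mathfrak p}{N\mathfrak p^{m/2}}\,F(m\log N\mathfrak p).\end{aligned}\tag{2}$$

By the binomial theorem,
$$\cos^{16}(\theta/2)=\sum_{k\in\mathbb Z}c_ke^{ik\theta},\qquad c_k=2^{-16}\binom{16}{8+k},$$
where $c_k=0$ for $|k|>8$. The $c_k$ form a centred binomial distribution, so $\sum c_k=1$ and $\sum k^2c_k=4$. Moreover
$$c_{k-1}+c_{k+1}\ge\tfrac{16}9\,c_k\qquad\text{for all }k\in\mathbb Z.\tag{3}$$
This is trivial for $|k|>8$, and for $|k|\le8$ we have
$$\frac{c_{k-1}+c_{k+1}}{c_k}=\frac{8+k}{9-k}+\frac{8-k}{9+k}=\frac{144+2k^2}{81-k^2}\ge\frac{16}9.$$

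**Lemma 2.** $\ S\le\log d+(1-c_0)\,n\log^+|\gamma|-n\log(4\pi/5)$.

*Proof.* Since $F\ge0$, we may discard the second line of (2). For $x>0$ we have $2\sinh(x/2)\le xe^{x/2}$ and $\cosh bx\le e^x$. So the remaining integral is at most
$$\int_0^\infty\frac{e^{-x}-e^{-3x/2}\cos^{16}(\gamma x/2)}x\,dx=\sum_kc_k\log\big|\tfrac32+ik\gamma\big|,$$
by Frullani's formula $\int_0^\infty(e^{-x}-e^{-zx})\,dx/x=\log z$, valid for $\operatorname{Re}z>0$. For $k\ne0$ we use $\log|\frac32+ik\gamma|\le\log^+|\gamma|+\log|\frac32+ik|$. Finally, by concavity of the logarithm,
$$\sum_kc_k\log\big|\tfrac32+ik\big|\le\tfrac12\log\Big(\tfrac94+\sum_kk^2c_k\Big)=\log\tfrac52.$$
The integral is thus at most $(1-c_0)\log^+|\gamma|+\log\frac52$, and the lemma follows. ∎

For the lower bound, expand the cosine power to get
$$\operatorname{Re}\Phi(\sigma+it)=\sum_kc_k\,u(\sigma,t+k\gamma),\qquad u(\sigma,t)=\operatorname{Re}\int_{-\infty}^\infty\frac{e^{(\sigma-1/2+it)x}}{\cosh bx}\,dx.\tag{4}$$

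**Lemma 3.** *We have $u(1,0)\ge2/a$. For $0\le\sigma\le1$ and all real $t$,*
$$u(\sigma,t)\ge\frac a{a+1-\sigma}\,u(1,t)>0.$$

*Proof.* Put $\omega=\pi/(2b)<\pi$. The substitution $y=e^{2bx}$ and Euler's formula $\int_0^\infty y^{w-1}(1+y)^{-1}dy=\pi/\sin\pi w$ show that the integral in (4) equals $2\omega/\cos(\omega(s-\frac12))$. Taking real parts gives
$$u(\sigma,t)=\frac{2\omega\,C_\sigma\cosh\omega t}{C_\sigma^2+\sinh^2\omega t},\qquad C_\sigma=\cos\big(\omega(\sigma-\tfrac12)\big)=\sin\big(\omega(a+1-\sigma)\big).\tag{5}$$
In particular $u(1,0)=2\omega/\sin\omega a\ge2/a$.

For $0\le\sigma\le1$ we have $C_\sigma\ge C_1>0$. Since $C^2/(C^2+\sinh^2\omega t)$ is nondecreasing in $C>0$, it follows that
$$C_\sigma\, u(\sigma,t)\ge C_1\,u(1,t)>0.$$
Finally $C_1/C_\sigma\ge a/(a+1-\sigma)$, because $(\sin y)/y$ decreases on $(0,\pi)$. ∎

## 3. Proof of Theorem 1

It suffices to prove the following claim.

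> If $\rho_1=\beta+i\gamma$ and $\rho_2=\beta'-i\gamma$ are two zeros of $\zeta_K$ with $\frac56\le\beta\le\beta'$, then (1) holds. Here $\rho_1=\rho_2$ is allowed if this zero is multiple.

Indeed, a nonreal zero can be paired with its conjugate, a multiple real zero with itself, and a real zero with any larger real zero. The only zero that can be left over is the largest real zero, and only if it is simple.

To prove the claim, put $\delta=1-\beta\le\frac16$. Use the test function of Section 2 with this $\gamma$ and with $a=3\delta$. By Lemma 3, both $u(\beta,t)$ and $u(\beta',t)$ are at least $\frac34u(1,t)$. Hence (4) and (3) give
$$\begin{aligned}\operatorname{Re}\Phi(\rho_1)+\operatorname{Re}\Phi(\rho_2)&=\sum_k\big(c_{k-1}\,u(\beta,k\gamma)+c_{k+1}\,u(\beta',k\gamma)\big)\\&\ge\frac34\cdot\frac{16}9\sum_kc_k\,u(1,k\gamma)=\frac43\,\Phi(1).\end{aligned}$$

The zeros $1-\rho_1$ and $1-\rho_2$ lie to the left of the critical line and contribute the same amount again. Every other zero has $\operatorname{Re}\Phi(\rho)>0$, by (4) and Lemma 3. Therefore
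$$S\ge\Big(\frac83-2\Big)\Phi(1)\ge\frac23\,c_0\,u(1,0)\ge\frac{4c_0}{9\delta}.$$

Put $A=9/(4c_0)$. Comparing with Lemma 2, we obtain
$$\frac1{1-\beta}\le A\log d+\Big(A-\frac94\Big)n\log^+|\gamma|-An\log\frac{4\pi}5.$$
Since $c_0=12870/2^{16}$, we have $A=8192/715$, which lies between $11.45$ and $11.46$. Also $\log(4\pi/5)>0.92$, and $11.45\cdot0.92>10.5$. This proves (1), and with it Theorems 1 and A. ∎

## 4. Kadiri's refinement of Stark's region

This section is not needed for Theorem A. It shows that the other result of [K] follows from the same two lemmas.

**Corollary 4** ([K, Corollary 1.2]). *Let $L=\log d$ be sufficiently large. Then each of the regions*
$$\sigma\ge1-\frac1{2L},\quad|t|\le\frac1{2L}\qquad\text{and}\qquad\sigma\ge1-\frac1{1.70L},\quad|t|\le\frac1{4L}$$
*contains at most one zero of $\zeta_K$. Such a zero is real and simple.*

*Proof.* Take $\gamma=0$ and $a=2/L$ in Section 2. Then $\operatorname{Re}\Phi=u$, and $S\le L$ by Lemma 2. By (5), as $L\to\infty$,
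$$u\Big(1-\frac\lambda L,\frac\mu L\Big)=(2+o(1))\,L\cdot\frac{2+\lambda}{(2+\lambda)^2+\mu^2}$$
uniformly for $0\le\lambda\le1$ and $|\mu|\le1$. In particular $\Phi(1)=(1+o(1))L$.

The last fraction decreases in $\lambda$ and in $|\mu|$. It exceeds $0.38$ at $(\lambda,\mu)=(\frac12,\frac12)$ and at $(\frac35,\frac14)$, hence at any zero in either region. Two such zeros, with their images under $s\mapsto1-s$, would give
$$S\ge(8\cdot0.38-2+o(1))L=(1.04+o(1))L,$$
a contradiction. A lone zero is real by conjugate symmetry. ∎

## Appendix. Derivation of (2)

For completeness we include the standard argument. The completed zeta function
$$Z(s)=d^{s/2}\big(\pi^{-s/2}\Gamma(s/2)\big)^{r_1}\big((2\pi)^{-s}\Gamma(s)\big)^{r_2}\zeta_K(s)$$
satisfies $Z(s)=Z(1-s)$. Its only poles are simple poles at $0$ and $1$, and its zeros are the $\rho$.

Fix $1<c<1+a$. Our $\Phi$ is a finite combination of shifted secants, so it decays exponentially in the strip $1-c\le\sigma\le c$. Integrate $\Phi Z'/Z$ around this strip, cut off at the usual heights $\pm T$, $T\to\infty$, on which $Z'/Z\ll_K\log^2T$. The symmetry $s\mapsto1-s$ gives
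$$S=\frac1{2\pi i}\int_{(c)}2\frac{Z'}Z(s)\,\Phi(s)\,ds.\tag{6}$$

Gauss's formula for $\psi=\Gamma'/\Gamma$, together with the substitution $x\mapsto2x$ in the formula for $\psi(s/2)$, gives
$$\psi(s)=\int_0^\infty\Big(\frac{e^{-x}}x-\frac{e^{-sx}}{1-e^{-x}}\Big)dx,\qquad\psi\Big(\frac s2\Big)=\psi(s)-\log2-\int_0^\infty\frac{e^{-sx}}{1+e^{-x}}\,dx.$$
By these formulas and the Euler product, for $\sigma=c$ the quantity $2Z'(s)/Z(s)$ equals the right side of (2) with $F(x)$ replaced by $e^{-(s-1/2)x}$.

Substitute this into (6) and interchange the order of integration and summation. This is permitted because both integrands above are $O(|s|e^{-x})$ and the sum over prime ideals converges absolutely. By Fourier inversion,
$$\frac1{2\pi i}\int_{(c)}\Phi(s)\,e^{-(s-1/2)x}\,ds=F(x),\qquad\frac1{2\pi i}\int_{(c)}\Phi(s)\,ds=F(0)=1,$$
and (2) follows. ∎

## References

- **[BTY]** C. Bellotti, T. Trudgian, A. Yang, *Zero-free regions inspired by work of Heath-Brown*, arXiv:2603.21490 (2026).
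- **[CT]** D. Cureton, J. Thorner, *A quasi-Riemann hypothesis for Dedekind zeta functions*, preprint, hexagon:2610.00200 (2026).
- **[DGLSW]** S. Das, S. Gaba, E. S. Lee, A. Savalia, P.-J. Wong, *New zero-free regions for Dedekind zeta-functions at small and large ordinates*, arXiv:2506.19319 (2025).
- **[K]** H. Kadiri, *Explicit zero-free regions for Dedekind zeta functions*, Int. J. Number Theory 8 (2012), 125–147; arXiv:1106.1868.
- **[L]** E. S. Lee, *On an explicit zero-free region for the Dedekind zeta-function*, J. Number Theory 224 (2021), 307–322; arXiv:2002.05456.
- **[Liu]** B. Liu, *Zero-free half-planes for Hecke L-functions over number fields and Quasi-Riemann Hypothesis*, arXiv:2610.26835 (2026).
- **[LMO]** J. C. Lagarias, H. L. Montgomery, A. M. Odlyzko, *A bound for the least prime ideal in the Chebotarev density theorem*, Invent. Math. 54 (1979), 271–296.
- **[O]** A. M. Odlyzko, *Bounds for discriminants and related estimates for class numbers, regulators and zeros of zeta functions: a survey of recent results*, Sém. Théor. Nombres Bordeaux (2) 2 (1990), 119–141.
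- **[OAI]** OpenAI, *The Quasi-Riemann Hypothesis: a zero-free half-plane Re s > 7/8*, preprint (2026).
- **[P]** G. Poitou, *Sur les petits discriminants*, Séminaire Delange–Pisot–Poitou 18 (1976/77), exposé 6.
- **[S]** S. B. Stechkin, *Zeros of the Riemann zeta-function*, Math. Notes 8 (1970), 706–711.
- **[W]** A. Weil, *Sur les "formules explicites" de la théorie des nombres premiers*, Comm. Sém. Math. Univ. Lund (1952), 252–265.
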